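\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\R}{\mathbb R}
\newcommand{\prt}{\partial}

\begin{document}

\title[A one-jump proof of the LAN property]{A one-jump proof of the LAN property for discretely observed L\'evy driven SDE's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Ivanenko and Kulik on local asymptotic normality for a L\'evy driven SDE sampled with a fixed step. The transition density is expressed through the single jump that joins the forward solution to the backward one. This formula yields both the regularity of the model and its ergodicity. No Malliavin calculus, second derivative of the likelihood, mixing estimate or coupling is needed.
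\end{abstract}
\maketitle

\section{Introduction}

We study the equation
\begin{equation}\label{sde}
dX_t=a_\theta(X_t)\,dt+dZ_t,
\end{equation}
in which $Z$ is a real L\'evy process with no Gaussian part and the unknown parameter $\theta$ lies in an open interval $\Theta$. The solution is observed at the times $h,2h,\dots,nh$, with $h>0$ fixed and $n\to\infty$. The main result of Ivanenko and Kulik \cite[Theorem 2]{IK} is that this model has the \emph{local asymptotic normality} (LAN) property. Our purpose is to prove that theorem in an elementary way. The proof also needs fewer assumptions.

The difficulty is that the likelihood is not explicit. For diffusions this is handled by the Malliavin calculus \cite{Gobet}, and the same tool is used for jump noise in \cite{IK} and in the later high frequency study \cite{IKM}. The proof in \cite{IK} takes from \cite{MLE} the regularity of the experiment and the moments of the score, and from \cite{SDer} the moments of the second derivative of the log-likelihood. It then uses exponential mixing \cite{Masuda,Kulik}, a central limit theorem for mixing sequences and an exponential coupling to check a general LAN criterion.

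We use none of these results, and rely on one observation instead. Fix the path of $Z$, let $X$ solve \eqref{sde} forward from $X_0=x$, and let $Y$ solve it backward from $Y_h=y$. An extra jump at time $s$ steers the solution from $x$ to $y$ exactly when its size is $Y_s-X_s$. The Mecke formula turns this into the expression
\begin{equation}\label{density}
p_h(\theta;x,y)=\E\int_0^h\psi^2(Y_s-X_s)\,\prt_yY_s\,ds
\end{equation}
for the transition density, where $\psi$ is an explicit random $C^1$ function with compact support that does not depend on $\theta$. Regularity follows by differentiating once under the integral sign. The formula also shows that the density is continuous in $x$ and positive for large $y$, which gives all the ergodicity we need.

The ingredients have precedents. Fournier \cite{Fournier} and Nourdin and Simon \cite{NS} obtain densities from one well-chosen jump. Closest to \eqref{density} is the work of F.-Y.~Wang \cite{Wang1,Wang2}, who derives gradient formulae for linear equations by adding a jump through the Mecke formula and normalizing by a sum over the jumps. The lent particle method \cite{BD} is related. The passage from regularity and ergodicity to LAN is Le Cam's classical argument (see \cite[Theorem 7.2]{vdV} and \cite{Pollard}), whose Markov versions go back to \cite{Roussas,HJL}. We claim no novelty for that step, but prove it in full. Our contribution is formula \eqref{density} for a nonlinear drift and its use in place of the results listed above.

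Section \ref{s2} states a LAN criterion for Markov chains and the theorem for \eqref{sde}. They are proved in Sections \ref{s3} and \ref{s4}, respectively.

\section{The main results}\label{s2}

\subsection{LAN property for ergodic Markov chains}

Let $X$ be a real Markov process whose transition over time $h$ has a Lebesgue density $p_h(\theta;x,y)$. Write $\P_x^\theta$, $\E_x^\theta$ for the law and the expectation when $X_0=x$, and $\P^\theta_{x,n}$ for the law of $(X_h,\dots,X_{nh})$. The family $\{\P^\theta_{x,n},\theta\in\Theta\}$ has the \emph{LAN property} at $\theta_0$ if there are numbers $r(n)>0$ and statistics $\Delta_n$ such that, under $\P_x^{\theta_0}$ and for every $u\in\R$,
\begin{equation}\label{lan}
\log\frac{d\P_{x,n}^{\theta_0+r(n)u}}{d\P_{x,n}^{\theta_0}}=u\Delta_n-\frac{u^2}2+o_\P(1),\qquad \Delta_n\Rightarrow N(0,1).
\end{equation}
The likelihood ratio is understood as the density of the absolutely continuous part.

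When $\sqrt{p_h}$ is differentiable in $\theta$, we put $q_h=\prt_\theta\sqrt{p_h}$. The score $g_h$ equals $\prt_\theta\log p_h$ where $p_h>0$, and $0$ elsewhere. A zero of $\sqrt{p_h}$ is a minimum, so $2q_h=g_h\sqrt{p_h}$ everywhere. The Fisher information of the sample is
$$
I_n(\theta)=\sum_{j=1}^n\E_x^\theta\, g_h^2(\theta;X_{h(j-1)},X_{hj}).
$$

\begin{thm}\label{t1}
Fix $x$ and $\theta_0$, and assume the following.
\begin{itemize}
\item[1.] For all $z,y$ the function $\theta\mapsto\sqrt{p_h(\theta;z,y)}$ is $C^1$, and
$$V(z):=\int_\R\sup_{\theta\in\Theta}q_h^2(\theta;z,y)\,dy<\infty.$$
\item[2.] The variables $V(X_{hj})$, $j\ge0$, are uniformly integrable under $\P_x^{\theta_0}$.
\item[3.] There is a probability measure $\pi$ with $\int V\,d\pi<\infty$ such that, with $Q(dz,dy)=\pi(dz)p_h(\theta_0;z,y)\,dy$, every $Q$-integrable Borel $f:\R^2\to\R$ satisfies
$$
\frac1n\sum_{j=1}^nf(X_{h(j-1)},X_{hj})\to\int f\,dQ\qquad\P_x^{\theta_0}\text{-a.s.}
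$$
\end{itemize}
Suppose also that
\begin{equation}\label{sigma}
\sigma^2(\theta_0):=\int_\R\int_\R g_h^2(\theta_0;z,y)\,p_h(\theta_0;z,y)\,dy\,\pi(dz)>0.
\end{equation}
Then $I_n(\theta_0)\sim n\sigma^2(\theta_0)$, and \eqref{lan} holds with
\begin{equation}\label{rate}
r(n)=I_n^{-1/2}(\theta_0),\qquad\Delta_n=r(n)\sum_{j=1}^ng_h(\theta_0;X_{h(j-1)},X_{hj}).
\end{equation}
\end{thm}

\subsection{LAN property for L\'evy driven SDE's}

Let $\nu$ be the jump measure of $Z$. It is a Poisson point measure with intensity $ds\,\mu(du)$, and, with $\tilde\nu$ denoting its compensated version,
$$
Z_t=ct+\int_0^t\!\int_{|u|>1}u\,\nu(ds,du)+\int_0^t\!\int_{|u|\le1}u\,\tilde\nu(ds,du).
$$
We impose the following conditions on the noise and on the drift.

\smallskip
\textbf{H.} (i) $\int_{|u|\ge1}u^4\mu(du)<\infty$;

(ii) on some set $\{0<|u|\le u_0\}$ the measure $\mu$ has a positive $C^1$ density $m$;

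(iii) $|m'(u)|\le C_0|u|^{-1}m(u)$ on this set;

(iv) $\mu\{|u|\ge\eps\}/\log(1/\eps)\to\infty$ as $\eps\to0$.

\smallskip
\textbf{A.} (i) The functions $a$, $\prt_\theta a$, $\prt_xa$, $\prt^2_{xx}a$, $\prt^2_{x\theta}a$ are continuous on $\R\times\Theta$, the last three are bounded, and $|a_\theta(x)|+|\prt_\theta a_\theta(x)|\le C(1+|x|)$;

(ii) $\limsup_{|x|\to\infty}a_{\theta_0}(x)/x<0$.

\begin{thm}\label{t2}
Assume \textbf{A} and \textbf{H}, and let $h>0$. The solution to \eqref{sde} has a transition density satisfying condition 1 of Theorem \ref{t1}, and for $\theta=\theta_0$ it has a unique invariant probability measure $\pi$. If $\sigma^2(\theta_0)>0$, then for every $x\in\R$ the family $\{\P^\theta_{x,n},\theta\in\Theta\}$ has the LAN property at $\theta_0$, with $r(n)$ and $\Delta_n$ given by \eqref{rate}.
\end{thm}

\begin{rem}
This contains \cite[Theorem 2]{IK}. That theorem assumes in addition a moment of order $4+\beta$, a bound on $m''$, bounds on $\prt^2_{\theta\theta}a$ and on several third and fourth derivatives of $a$, and \textbf{A}(ii) uniformly near $\theta_0$. By condition 1 and dominated convergence, our $q_h$ is also the $L_2$-derivative used in \cite{IK}, so $I_n$ and $\sigma^2$ have the same meaning here as there.
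\end{rem}

\begin{rem}
With one-sided noise the support of the likelihood may depend on $\theta$; see \cite[Example 1]{MLE}. Our proof covers this case too. If $m$ vanishes on $[-u_0,0)$ and is positive on $(0,u_0]$, take $U=(0,u_0)$ in Section \ref{s4} and change nothing else.
\end{rem}

\section{Proof of Theorem \ref{t1}}\label{s3}

We drop $h$, $x$ and $\theta_0$ from $p,q,g,\sigma,I_n,\P,\E$. Put $r=r(n)$ and $g_j=g(X_{h(j-1)},X_{hj})$, and let $\E_j$ be the conditional expectation given $X_0,X_h,\dots,X_{hj}$. Let $\|\cdot\|$ be the norm of $L_2(dy)$, and write $\|f\|_j=\|f(X_{h(j-1)},\cdot)\|$ for a function $f(z,y)$.

Consider the difference quotient
$$
D_\delta(z,y)=\delta^{-1}\Big(\sqrt{p_h(\theta_0+\delta;z,y)}-\sqrt{p_h(\theta_0;z,y)}\Big).
$$
By condition 1, the mean value theorem and dominated convergence,
\begin{equation}\label{dqm}
\|(D_\delta-q)(z,\cdot)\|^2\le4V(z),\qquad\|(D_\delta-q)(z,\cdot)\|\to0\quad(\delta\to0).
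\end{equation}
Both $\sqrt p$ and $\sqrt p+\delta D_\delta$ have norm one, so
\begin{equation}\label{unit}
\int D_\delta(z,y)\sqrt{p(z,y)}\,dy=-\frac\delta2\,\|D_\delta(z,\cdot)\|^2.
\end{equation}
Letting $\delta\to0$ gives $\int q\sqrt p\,dy=0$. Hence $\E_{j-1}g_j=0$ and $\E_{j-1}g_j^2=4\|q\|_j^2$.

We use the martingale central limit theorem \cite[Corollary 3.1]{HH} in the following form. If square integrable martingale differences $g_j$ satisfy $n^{-1}\sum_{j\le n}\E_{j-1}g_j^2\to\sigma^2$ in probability and
\begin{equation}\label{lind}
\frac1n\sum_{j=1}^n\E\, g_j^21_{|g_j|>\eps\sqrt n}\to0\quad\text{for every }\eps>0,
\end{equation}
then $n^{-1/2}\sum_{j\le n}g_j\Rightarrow N(0,\sigma^2)$. Below, sums and maxima run over $1\le j\le n$.

\begin{lem}\label{l1}
We have $I_n\sim n\sigma^2$ and $\Delta_n\Rightarrow N(0,1)$. In probability,
\begin{equation}\label{score}
r^2\sum g_j^2\to1,\qquad4r^2\sum\|q\|_j^2\to1,\qquad r\max|g_j|\to0.
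\end{equation}
For fixed $u\ne0$ and $\delta=ru$,
\begin{equation}\label{rem}
\delta^2\sum\E\|D_\delta-q\|_j^2\to0.
\end{equation}
\end{lem}

\begin{proof}
If $0\le f\le4V$, the averages $n^{-1}\sum f(X_{h(j-1)})$ tend to $\int f\,d\pi$ almost surely by condition 3, and in $L_1$ by condition 2. With $f(z)=4\|q(z,\cdot)\|^2$ this gives $I_n/n\to\sigma^2$ and the second relation in \eqref{score}. The first relation is condition 3 for $g^2$.

Next, if $0\le f_n\le4V$ and $f_n\to0$ pointwise, then
$$
\limsup_{n\to\infty}\frac1n\sum\E f_n(X_{h(j-1)})\le\inf_{l}\int\sup_{n\ge l}f_n\,d\pi=0.
$$
By \eqref{dqm} we may take $f_n(z)=\|(D_{r(n)u}-q)(z,\cdot)\|^2$, which proves \eqref{rem} since $n\delta^2$ is bounded. The choice $f_n(z)=4\int q^2(z,y)1_{|g(z,y)|>\eps\sqrt n}\,dy$ proves \eqref{lind}. This gives the third relation in \eqref{score} and the convergence of $\Delta_n$.
\end{proof}

We now prove \eqref{lan}, which is trivial for $u=0$. Let $\delta=ru\ne0$ and
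$$
\zeta_j=\delta\,\frac{D_\delta}{\sqrt p}(X_{h(j-1)},X_{hj}),\qquad R_j=\zeta_j-\frac\delta2\,g_j.
$$
The likelihood ratio equals $\prod(1+\zeta_j)^2$ almost surely. Since $\E_{j-1}R_j^2\le\delta^2\|D_\delta-q\|_j^2$, relation \eqref{rem} gives $\sum\E R_j^2\to0$. From this, \eqref{score}, \eqref{rem} and the triangle inequality we get, in probability,
$$
\max|\zeta_j|\to0,\qquad\sum\zeta_j^2\to\frac{u^2}4,\qquad\delta^2\sum\|D_\delta\|_j^2\to\frac{u^2}4.
$$
The sum $\sum(R_j-\E_{j-1}R_j)$ has orthogonal terms, so its second moment is at most $\sum\E R_j^2\to0$. By \eqref{unit}, $\E_{j-1}R_j=-\frac12\delta^2\|D_\delta\|_j^2$. Hence $\sum R_j\to-u^2/8$ in probability, and Taylor's formula gives
$$
2\sum\log(1+\zeta_j)=\delta\sum g_j+2\sum R_j-(1+o_\P(1))\sum\zeta_j^2=u\Delta_n-\frac{u^2}2+o_\P(1).
$$
Theorem \ref{t1} is proved. \qed

\begin{rem}
The last paragraph also proves the general criterion \cite[Theorem 1]{IK}, with $dy$ replaced by the dominating measure. Regularity gives \eqref{unit}, $\E_{j-1}g_j=0$ and $D_\delta=\int_0^1q_h(\theta_0+v\delta)\,dv$, so condition 5 of that theorem gives \eqref{rem}. Its conditions 2--4 give $\Delta_n\Rightarrow N(0,1)$ and the first and third relations in \eqref{score}. The second relation then follows from condition 4, because truncation at $r|g_j|=\eps$ and orthogonality yield
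$$
\E\Big|r^2\sum(g_j^2-\E_{j-1}g_j^2)\Big|\le\eps+2r^2\sum\E\,g_j^21_{r|g_j|>\eps}.
$$
\end{rem}

\section{Proof of Theorem \ref{t2}}\label{s4}

We first derive \eqref{density}, and then read off the three conditions of Theorem \ref{t1}. Constants $C$ are non-random and do not depend on $\theta,x,y,s$.

We begin by giving weights to the small jumps. Let $U=\{0<|u|<u_0\}$ and
$$
b(u)=|u|(u_0-|u|)1_U(u),\qquad\rho=b^{\,C_0+3},\qquad S=\int_0^h\!\int_U\rho(u)\,\nu(ds,du).
$$
Define the random function
$$
\psi(u)=\Big(\frac{\rho(u)m(u)}{S+\rho(u)}\Big)^{1/2}\quad(u\in U),\qquad\psi(u)=0\quad(u\notin U).
$$

\begin{lem}\label{l2}
We have $\E S<\infty$ and $\E S^{-4}<\infty$. Almost surely, $\psi\in C^1(\R)$ and $\psi+|\psi'|\le CS^{-1/2}1_U$.
\end{lem}

\begin{proof}
Since $\rho(u)\le Cu^2$, we have $\E S<\infty$. For the negative moment we argue as in \cite{MLE}. One jump with $\eps\le|u|\le u_0/2$ contributes at least $(\eps u_0/2)^{C_0+3}$ to $S$, so
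$$
\P\big(S<(\eps u_0/2)^{C_0+3}\big)\le\exp\big(-h\mu\{\eps\le|u|\le u_0/2\}\big).
$$
By \textbf{H}(iv) the right side decays faster than any power of $\eps$. Hence $S$ has all negative moments.

Integrating \textbf{H}(iii) gives $m(u)\le C|u|^{-C_0}$, so $\psi\le Cb^{3/2}S^{-1/2}$. On $U$,
$$
2\,\frac{|\psi'|}\psi=\Big|\frac S{S+\rho}\,\frac{\rho'}\rho+\frac{m'}m\Big|\le\frac Cb,
$$
so $|\psi'|\le Cb^{1/2}S^{-1/2}$. Thus $\psi$ and $\psi'$ tend to zero at the boundary of $U$, and the claim follows.
\end{proof}

For a fixed path of $Z$ and $x,y\in\R$, define $X$ and $Y$ on $[0,h]$ by
$$
X_s=x+\int_0^sa_\theta(X_t)\,dt+Z_s,\qquad Y_s=y-\int_s^ha_\theta(Y_t)\,dt-(Z_h-Z_s).
$$
Both $X-Z$ and $Y-Z$ solve the ordinary differential equation $\xi'=a_\theta(\xi+Z_t)$, whose right side is Lipschitz in $\xi$ and $C^1$ in $(\xi,\theta)$. So $X_s$ and $Y_s$ are uniquely defined and are $C^1$ in $(\theta,x,y)$. Put
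$$
G_s=Y_s-X_s,\qquad J_s=\prt_yG_s=\exp\Big(-\int_s^h\prt_xa_\theta(Y_t)\,dt\Big).
$$
Then $K^{-1}\le J_s\le K$, where $K=\exp(h\sup|\prt_xa|)$. If $y=X_h$, then $Y=X$. Hence $y\mapsto G_s$ is an increasing diffeomorphism of $\R$, and
\begin{equation}\label{gap}
K^{-1}\le\frac{G_s}{y-X_h}\le K\qquad(y\ne X_h).
\end{equation}

\begin{lem}\label{l3}
The variable $X_h$ has the density \eqref{density}; that is,
$$
p_h(\theta;x,y)=\E\int_0^hk_s^2\,ds,\qquad k_s:=\psi(G_s)\sqrt{J_s}.
$$
For each $\theta$ and $x$, this density is positive for all sufficiently large $y$.
\end{lem}

\begin{proof}
The Mecke formula \cite[Theorem 4.1]{LP} states that, for measurable $F\ge0$,
$$
\E\int_0^h\!\int F(s,u,\nu)\,\nu(ds,du)=\E\int_0^h\!\int F(s,u,\nu+\delta_{(s,u)})\,\mu(du)\,ds.
$$
Adding the point $(s,u)$ to $\nu$ changes $S$ into $S+\rho(u)$ and $Z$ into $Z+u1_{[s,h]}$. Let $X^{s,u}$ be the solution driven by this new path. For Borel $\varphi\ge0$, the choice $F=\varphi(X_h)\rho(u)/S$ gives
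$$
\E\varphi(X_h)=\E\int_0^h\!\int_\R\varphi(X_h^{s,u})\,\psi^2(u)\,du\,ds.
$$
We have $X_s^{s,u}=X_s+u$, and on $[s,h]$ the path $X^{s,u}$ solves the original equation. Therefore $X_h^{s,u}=y$ if and only if $u=G_s$. The substitution $u=G_s$, $du=J_s\,dy$ proves the formula.

Let $z$ belong to the support of the law of $X_h$, and let $z<y<z+u_0/K$. The event $\{0<y-X_h<u_0/K\}$ has positive probability. On this event \eqref{gap} gives $0<G_s<u_0$, and so $k_s>0$, for all $s$. Thus the density is positive on $(z,z+u_0/K)$. This interval then lies in the support, and by iteration the density is positive on $(z,\infty)$.
\end{proof}

\begin{lem}\label{l4}
The density $p_h(\theta;x,y)$ is continuous in $(x,y)$, and condition 1 of Theorem \ref{t1} holds with $V(x)\le C(1+|x|)^3$.
\end{lem}

\begin{proof}
Continuity follows by dominated convergence from $k_s^2\le C/S$.

Put $M=1+|x|+\sup_{t\le h}|Z_t|$. By \textbf{H}(i) and Doob's inequality, $\E M^4\le C(1+|x|)^4$. H\"older's inequality and Lemma \ref{l2} give
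\begin{equation}\label{MS}
\E\,M^2S^{-1}\le\E\,M^3S^{-1}\le(\E M^4)^{3/4}(\E S^{-4})^{1/4}\le C(1+|x|)^3.
\end{equation}
Apply Gronwall's lemma and \textbf{A}(i) to the equations for $X$, $Y$ and to their $\theta$-derivatives. This gives
$$
|X_s|+|\prt_\theta X_s|\le CM,\qquad|Y_s|+|\prt_\theta Y_s|\le C(M+|y|).
$$
Since $\prt^2_{xx}a$ and $\prt^2_{x\theta}a$ are bounded, also $|\prt_\theta\log J_s|\le C(M+|y|)$. Now
$$
\prt_\theta k_s=\Big(\psi'(G_s)\,\prt_\theta G_s+\tfrac12\psi(G_s)\,\prt_\theta\log J_s\Big)\sqrt{J_s}.
$$
This vanishes unless $|G_s|<u_0$, in which case $|y|\le|X_h|+Ku_0\le CM$ by \eqref{gap}. By Lemma \ref{l2} we conclude that
\begin{equation}\label{dom}
\sup_{\theta}|\prt_\theta k_s|^2\le CM^2S^{-1}1_{|y|\le CM}.
\end{equation}

Fix $x$ and $y$. By \eqref{MS}, \eqref{dom} and dominated convergence, $\theta\mapsto k$ is a $C^1$ curve in the Hilbert space $\mathcal H=L_2(\P\otimes ds)$, and $\sqrt{p_h}=\|k\|_{\mathcal H}$. Where this norm is positive it is $C^1$ in $\theta$, with $|q_h|\le\|\prt_\theta k\|_{\mathcal H}$. At a value of $\theta$ where the norm vanishes, the non-negative function $\theta\mapsto k_s(\omega)$ attains its minimum for almost all $(\omega,s)$, so $\prt_\theta k=0$ in $\mathcal H$. Hence $q_h$ exists and equals zero there, and the same bound shows that it is continuous there. Finally, by \eqref{dom} and \eqref{MS},
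\[
V(x)\le C\int_\R\E\,M^2S^{-1}1_{|y|\le CM}\,dy\le C\,\E\,M^3S^{-1}\le C(1+|x|)^3.\qedhere
\]
\end{proof}

From now on $\theta=\theta_0$, and $P_t$ is the transition kernel of $X$. We need two textbook facts about a Markov kernel \cite[Sections 1.4 and 5.2]{DMPS}. If it has two distinct invariant probability measures, then it has two mutually singular ones. If it has exactly one, then the corresponding stationary chain is ergodic.

\begin{lem}\label{l5}
The process $X$ has a unique invariant probability measure $\pi$, and conditions 2 and 3 of Theorem \ref{t1} hold for every $x$.
\end{lem}

\begin{proof}
\emph{Moments.} The generator of $X$ maps $z^4$ to
$$
4z^3\big(a_{\theta_0}(z)+\E Z_1\big)+\int(6z^2u^2+4zu^3+u^4)\,\mu(du).
$$
By \textbf{A}(ii) and \textbf{H}(i), this is at most $C-\kappa z^4$ for some $\kappa>0$. As in Lemma \ref{l4}, $\E_x\sup_{s\le t}X_s^4<\infty$ for each $t$, so the local martingale in It\^o's formula for $X_t^4$ is a martingale. Thus $\E_xX_t^4$ is absolutely continuous in $t$, with derivative at most $C-\kappa\E_xX_t^4$. It follows that
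\begin{equation}\label{mom}
\sup_{t\ge0}\E_xX_t^4<\infty.
\end{equation}
Since $V(z)\le C(1+|z|)^3$, this proves condition 2.

\emph{The invariant measure.} Suppose that a Borel set $B$ is null for some $P_h$-invariant probability measure. Then $P_h(z,B)=0$ for some $z$, so by Lemma \ref{l3} the set $B\cap(R,\infty)$ is Lebesgue null for large $R$. This cannot hold for both $B$ and its complement. Hence $P_h$ has at most one invariant probability measure.

By Lemma \ref{l4} and Scheff\'e's lemma, $P_h\varphi$ is continuous for every bounded Borel $\varphi$. The measures $\pi_n=n^{-1}\sum_{j=0}^{n-1}P_{hj}(x,\cdot)$ are tight by \eqref{mom}, and $\pi_nP_h-\pi_n\to0$ in total variation. So all their weak limit points are $P_h$-invariant. Therefore $P_h$ has exactly one invariant probability measure $\pi$, and $\pi_n\Rightarrow\pi$. By \eqref{mom}, $\pi$ has a finite fourth moment, so $\int V\,d\pi<\infty$. For any $t$ the measure $\pi P_t$ is $P_h$-invariant and hence equals $\pi$. Thus $\pi$ is also the unique invariant probability measure of $X$.

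\emph{The law of large numbers.} We use the standard harmonic function argument, cf.\ \cite[Section 17.1]{MT}. Fix $f$ as in condition 3, and let $H(z)$ be the $\P_z$-probability that the averages in that condition converge to $\int f\,dQ$. Birkhoff's theorem for the ergodic stationary chain gives $\int H\,d\pi=1$. The event in question is shift invariant, so $H=P_hH$. In particular $H$ is continuous, and
\[
H(x)=\int H\,d\pi_n\to\int H\,d\pi=1.\qedhere
\]
\end{proof}

Lemmas \ref{l4} and \ref{l5} give conditions 1--3 of Theorem \ref{t1}, and \eqref{sigma} holds by assumption. Theorem \ref{t2} follows. \qed

\end{document}
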